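# A short proof of the classification of singular metrics of constant negative Q-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** König and Wang classified the finite-volume solutions of $(-\Delta)^{n/2}u=-e^{nu}$ on $\mathbb R^n\setminus\{0\}$ by their behavior at zero and infinity. We give a short proof for all $n\ge1$, using only textbook analysis and linear algebra. It needs no Bôcher theorem, no Campanato estimate and no semialgebraic geometry. We also show that one clause of the theorem must be read, as in its original proof, for the inverted solution. Taken literally, that clause is true for $n\le4$ and false for $n\ge5$.

## 1. The theorem

Put $L=(-\Delta)^{n/2}$, $\gamma=(n-1)!\,|\mathbb S^n|/2$ and $x^*=x/|x|^2$. We study

$$
Lu=-e^{nu}\quad\text{on }\mathbb R^n\setminus\{0\},\qquad \Lambda:=\int_{\mathbb R^n}e^{nu}\,dx<\infty. \tag{1}
$$

Let $X=L^1(\mathbb R^n,(1+|x|)^{-2n}dx)$. We use the two standard facts on which the formulation of (1) rests.

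- For every Schwartz function $\varphi$ one has $|L\varphi(x)|\le C_\varphi(1+|x|)^{-2n}$ [H, Proposition 2.1]. For $w\in X$, the formula $\langle Lw,\varphi\rangle=\int wL\varphi$ defines a tempered distribution.
- $L\ln|x|=-\gamma\delta_0$.

Since the Fourier transform of $L\varphi$ is $O(|\xi|^n)$ at the origin, $L$ annihilates polynomials of degree at most $n-1$.

A *solution* is a function $u\in L^1_{\rm loc}(\mathbb R^n\setminus\{0\})$ that satisfies (1) against test functions in $C_c^\infty(\mathbb R^n\setminus\{0\})$. For odd $n$ we also require $u\in X$.

This includes all solutions in the sense of [KW]. Indeed, both definitions given there for odd $n$ involve the integral $\int uL\varphi$. Its convergence for one nonzero $0\le\varphi\in C_c^\infty$ forces $u\in X$, since then $|L\varphi|\asymp|x|^{-2n}$ at infinity.

Write $f=e^{nu}$ and $\alpha=\Lambda/\gamma$, and define

$$
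v(x)=\frac1\gamma\int_{\mathbb R^n}\ln\frac{|x-y|}{1+|y|}\,f(y)\,dy. \tag{2}
$$

Let $\tilde u(x)=u(x^*)-2\ln|x|$, and define $\tilde v$ by (2) with $e^{n\tilde u}$ in place of $f$.

**Theorem 1** (cf. [KW, Theorem 1.1]). *Let $n\ge1$ and let $u$ solve (1).*

**(A)** *There are $\beta\in\mathbb R$ and polynomials $p,q$, bounded from above and of even degree at most $n-1$, such that*

$$
u(x)=v(x)+p(x)+q(x^*)+\beta\ln|x|. \tag{3}
$$

**(B)** *$v(x)/\ln|x|$ tends to $\Lambda/\gamma$ as $|x|\to\infty$, and to $0$ as $x\to0$.*

**(C)** *Let $0<|k|\le n-1$, and take all limits as $|x|\to\infty$. If $p\to-\infty$, then $D^kv\to0$. If $q\to-\infty$, then $D^k\tilde v\to0$. For $n\le4$ both conclusions hold unconditionally.*

The data $p,q,\beta$ are unique up to moving a constant between $p$ and $q$, because a polynomial of logarithmic growth is constant.

### Comparison with the original statement

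Parts (A) and (B) are exactly as in [KW]. The last sentence of their theorem asserts $D^kv\to0$ under either of two hypotheses:

(i) $\beta>-1$ and $p\to-\infty$;

(ii) $\beta\le-1$ and $q\to-\infty$.

In case (ii), their proof estimates $D^k\tilde v$ rather than $D^kv$. Part (C) contains case (i) and this reading of case (ii), with no restriction on $\beta$. It also contains the literal reading of (ii) for $n\le4$. In all other dimensions the literal reading is false.

**Proposition 2.** *For every $n\ge5$ and $\beta\le-1$ there is a solution of (1) with this $\beta$ and with $q(x)=-|x|^2$, for which some derivative of $v$ of order $n-1$ is unbounded at infinity.*

Proposition 2 is proved in Section 4 and is not used in the proof of Theorem 1.

### Previous work

For positive curvature, decompositions of this kind are due to Lin [L], Martinazzi [M1] and Hyder [H], among others, in the smooth case. The singular case is due to Hyder–Mancini–Martinazzi [HMM] and König–Laurain [KL]. For negative curvature, Martinazzi [M2] treated smooth solutions in even dimensions, and König and Wang [KW] proved the general theorem.

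I know of no later proof of that theorem. One step of [KW] can now be shortened by a result of Huang, Ye and Zhou [HYZ, Theorem 2.2], which gives the first limit in (B) for any integrable, polynomially bounded density. That replacement affects only the third row of the following table.

### What is new

The new contributions are the proof, the small strengthening in (C), and Proposition 2.

| Step | Previous proof | This proof |
|---|---|---|
| Formula (3) | Polyharmonic Bôcher theorem [FKM], exhaustion by balls, conformal invariance of the equation, one-sided Liouville theorem [M1] | Distributions supported at a point, used twice |
| $p,q$ bounded above | Lin's lower bound for $v$, a lower bound for averages of its exponential, Gorin's theorem [G] (based on Tarski–Seidenberg elimination) | One average over a small ball, and a dimension count |
| Limits in (B) | Campanato and Hölder estimates from [HMM], or alternatively [HYZ] | Dominated convergence, with the kernel splitting already used in the other two steps |

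Several devices are borrowed. Rescaling test functions at an isolated singularity is classical [BL]. The Fourier argument in Step 2 is that of [H, Lemma 2.4]. Cutting the kernel at a polynomially small radius appears in [HYZ]. Small balls on which $p$ is nearly constant are used in [M1, HMM], and the inversion identity in [KL, KW].

Lemma 3 below is a known consequence of [G]. Our direct proof draws on the principle that optimal values depend algebraically on a linear cost (see [RS]).

## 2. A lemma on polynomials

**Lemma 3.** *Let $p$ be a real polynomial on $\mathbb R^n$.*

*(a) If $p(x)\le C\ln|x|$ for large $|x|$, then $p$ is bounded from above.*

*(b) If $p(x)\to-\infty$ as $|x|\to\infty$, then $p(x)/\ln|x|\to-\infty$.*

*Proof.* For $a\in\mathbb R^n$ and $r>0$ put
$$
M(a,r)=\max_{|x|=r}\,\bigl(p(x)+a\cdot x\bigr),\qquad M(r)=M(0,r).
$$
At a maximum point, $a=\lambda x-\nabla p(x)$ for some $\lambda\in\mathbb R$. Hence $(a,r^2,M(a,r))$ lies in the image of the polynomial map $F:\mathbb R^{n+1}\to\mathbb R^{n+2}$ given by
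$$
F(x,\lambda)=\bigl(\lambda x-\nabla p(x),\ |x|^2,\ p(x)+\lambda|x|^2-x\cdot\nabla p(x)\bigr).
$$

There is a polynomial $G\not\equiv0$ with $G\circ F\equiv0$. Indeed, the polynomials $G$ of degree at most $d$ form a space of dimension $\asymp d^{n+2}$, and the linear map $G\mapsto G\circ F$ sends it into a space of dimension $O(d^{n+1})$.

Choose $b\in\mathbb R^n$ with $G(b,\cdot,\cdot)\not\equiv0$. Factor $G(\varepsilon b,s,t)=\varepsilon^mH(\varepsilon,s,t)$, where $H$ is a polynomial with $H(0,\cdot,\cdot)\not\equiv0$. Then $H(\varepsilon,r^2,M(\varepsilon b,r))=0$ for $\varepsilon\ne0$. Since $|M(a,r)-M(r)|\le|a|r$, we may let $\varepsilon\to0$. This gives polynomials $H_0,\dots,H_I$ in one variable, with $H_I\not\equiv0$, such that
$$
\sum_{i=0}^{I}H_i(M(r))\,r^{2i}=0\qquad\text{for all }r>0.
$$

If (a) or (b) fails, there are $r_j\to\infty$ with $|M(r_j)|\to\infty$ and $|M(r_j)|=O(\ln r_j)$. Dividing the last identity by $r_j^{2I}$ gives $H_I(M(r_j))\to0$. This is impossible, since $H_I\not\equiv0$ and $|M(r_j)|\to\infty$. ∎

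## 3. Proof of Theorem 1

Constants may depend on $u$. We write $\ln^+=\max(\ln,0)$.

### Step 1. Splitting the kernel

For $0<\rho\le1$ we have

$$
v=v_\rho-\kappa_\rho*f, \tag{4}
$$

where
$$
v_\rho(x)=\frac1\gamma\int\ln\frac{\max(|x-y|,\rho)}{1+|y|}\,f(y)\,dy,\qquad \kappa_\rho(z)=\frac1\gamma\ln^+\frac{\rho}{|z|}.
$$
By scaling, $\|\kappa_\rho\|_{L^1}=C\rho^n$. The inequalities $|x-y|\le\max(1,|x|)(1+|y|)$ and $1+|y|\le1+|x|+|x-y|$ give

$$
-\ln\frac{2+|x|}{\rho}\ \le\ \ln\frac{\max(|x-y|,\rho)}{1+|y|}\ \le\ \ln^+|x|. \tag{5}
$$

In particular,

$$
v(x)\le\alpha\ln^+|x|. \tag{6}
$$

Taking $\rho=1$ shows that the kernel in (2), as a function of $x$, is bounded in $X$ uniformly in $y$. By Fubini's theorem, $v\in X$ and $Lv=-f$ on $\mathbb R^n$. Thus $h:=u-v$ satisfies $Lh=0$ away from the origin.

### Step 2. The decomposition

We first check that $h\in X$. For odd $n$ this follows from the definition of a solution.

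For even $n$, the spherical mean $\bar h(r)$ solves the Euler equation $\bigl(\partial_r^2+\frac{n-1}r\partial_r\bigr)^{n/2}\bar h=0$ on $(0,\infty)$. It is therefore a linear combination of the $n$ functions $\ln r$ and $r^j$, with $j$ even and $|j|\le n-2$. As radial functions, these all lie in $X$. Also $h^+\le f+|v|\in X$. Taking spherical means in $|h|=2h^+-h$ gives $h\in X$.

In every dimension, then, $Lh$ is a tempered distribution supported at the origin. So it is a finite sum $\sum c_kD^k\delta_0$ [Hö, Theorem 2.3.4].

Let $|k|\ge n$, and take $\varphi\in C_c^\infty$ equal to $x^k$ near $0$. Testing with $\varepsilon^{|k|}\varphi(x/\varepsilon)$ gives
$$
(-1)^{|k|}k!\,c_k=\varepsilon^{|k|-n}\int h(x)\,(L\varphi)(x/\varepsilon)\,dx .
$$
As $\varepsilon\to0$, the integrand tends to $0$ almost everywhere and is dominated by $C|h|(1+|x|)^{-2n}$. Hence $c_k=0$.

For $|k|\le n-1$, the function $D^k\ln|x|$ belongs to $X$, and integration by parts gives $LD^k\ln|x|=-\gamma D^k\delta_0$. Therefore
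$$
p:=h+\frac1\gamma\sum_{|k|\le n-1}c_kD^k\ln|x|
$$
belongs to $X$ and satisfies $Lp=0$ as a tempered distribution.

Every function whose Fourier transform lies in $C_c^\infty(\mathbb R^n\setminus\{0\})$ is $L\varphi$ for some Schwartz $\varphi$. So $\hat p$ is supported at the origin, and $p$ is a polynomial. Since $p\in X$, its degree is at most $n-1$.

For $|k|\ge1$, induction gives
$$
D^k\ln|x|=q_k(x)|x|^{-2|k|}=q_k(x^*),
$$
with $q_k$ a homogeneous polynomial of degree $|k|$. This proves (3) almost everywhere, with $\deg p,\deg q\le n-1$.

### Step 3. Behavior at infinity

This step uses only (2), the identity (3) with its degree bounds, and $\int e^{nu}=\Lambda$. It does not use the differential equation.

By (3) and (6), $f$ is locally bounded away from the origin, and

$$
f(x)\le C|x|^{n(\alpha+\beta)}e^{np(x)}\qquad(|x|\ge1). \tag{7}
$$

In particular $v\in C^{n-1}(\mathbb R^n\setminus\{0\})$, with derivatives obtained by differentiating under the integral. So (3) holds at every $x\neq0$ for the continuous representative of $u$.

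**The polynomial $p$ is bounded from above.** Let $|x|\ge2$, $\rho=|x|^{-n}$ and $B=B_\rho(x)$. For $z\in B$ we have $p(z)=p(x)+O(1)$ and $q(z^*)=O(1)$. By (5), we also have $v_\rho(z)=O(\ln|x|)$. Thus (3) and (4) give
$$
p(x)\le u(z)+(\kappa_\rho*f)(z)+C\ln|x|\qquad(z\in B).
$$

Now average over $B$. By Jensen's inequality, the mean of $u$ is at most $\frac1n\ln(\Lambda/|B|)\le C\ln|x|$. The mean of $\kappa_\rho*f$ is at most $\Lambda\|\kappa_\rho\|_{L^1}/|B|=C$. Hence $p(x)\le C\ln|x|$. By Lemma 3(a), $p$ is bounded from above, and so its degree is even.

**The limit of $v/\ln|x|$.** This time take $\rho=|x|^{-N}$, where $N=|\alpha+\beta|$ and $|x|\ge2$. Since $p$ is bounded from above, (7) gives
$$
0\le(\kappa_\rho*f)(x)\le C\rho^n|x|^{nN}=C.
$$

The middle term of (5), divided by $\ln|x|$, is bounded in absolute value by $N+2$. For each fixed $y$ it tends to $1$ as $|x|\to\infty$. By dominated convergence, $v_\rho(x)/\ln|x|\to\alpha$. By (4), $v(x)/\ln|x|\to\alpha$.

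**The derivatives.** Suppose that $p\to-\infty$ or that $n\le4$. We claim that $f$ is bounded on $\{|x|\ge1\}$.

If $p\to-\infty$, this follows from (7) and Lemma 3(b). Otherwise $n\le4$, so $p$ has degree at most $2$, is bounded from above, and does not tend to $-\infty$. Such a polynomial is constant in some direction, hence bounded on an infinite cylinder. On that cylinder $f=|x|^{n(\alpha+\beta)+o(1)}$ at infinity. Integrability forces $\alpha+\beta\le0$, and (7) again proves the claim.

Consequently, for $0<|k|\le n-1$, $0<\delta<1$ and $|x|\ge2$,
$$
|D^kv(x)|\le C\int\frac{f(y)}{|x-y|^{|k|}}\,dy\le C\delta+C\int_{|x-y|>\delta}\frac{f(y)}{|x-y|^{|k|}}\,dy .
$$
The last integral tends to $0$ as $|x|\to\infty$, by dominated convergence. Since $\delta$ is arbitrary, $D^kv\to0$.

### Step 4. Behavior at the origin

The map $y\mapsto y^*$ carries $e^{nu}dy$ to $e^{n\tilde u}dy$, and
$$
\frac{|x-y^*|}{1+|y^*|}=|x|\,\frac{|x^*-y|}{1+|y|}.
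$$
Hence $\int e^{n\tilde u}=\Lambda$ and $\tilde v(x)=v(x^*)+\alpha\ln|x|$. Replacing $x$ by $x^*$ in (3) gives
$$
\tilde u(x)=\tilde v(x)+q(x)+p(x^*)-(\alpha+\beta+2)\ln|x| .
$$

So Step 3 applies to $\tilde u$, with $p$ and $q$ exchanged. It shows that $q$ is bounded from above and of even degree, and it gives the assertions about $\tilde v$ in (C). It also gives $\tilde v(x)/\ln|x|\to\alpha$ at infinity, which says precisely that $v(x)/\ln|x|\to0$ at the origin. This proves Theorem 1. ∎

## 4. The literal reading of (ii) fails for $n\ge5$

We first construct solutions with prescribed $u-v$. Fixed-point methods for this purpose are well known; see [HM, HMM, HYZ]. For even $n$, the solution needed below can also be obtained from [HYZ, Theorem 1.5].

**Lemma 4.** *Let $n\ge2$ and $\Lambda=\gamma\alpha>0$. Suppose that $h\in X$, that $Lh=0$ away from the origin, and that $W:=e^{nh}\max(1,|x|)^{n\alpha}$ is integrable. Then (1) has a solution of volume $\Lambda$ for which $u-v-h$ is constant.*

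*Proof.* Let $Vg$ denote the integral (2) with $g$ in place of $f$. By Step 1 and the local integrability of $1/|x|$, the linear map $V:L^1(\mathbb R^n)\to W^{1,1}(B_R)$ is bounded for every $R$.

On the closed convex set $\mathcal C=\{g\in L^1:g\ge0,\ \int g=\Lambda\}$ define
$$
Eg=e^{n(h+Vg)},\qquad Tg=\frac{\Lambda\,Eg}{\int Eg}.
$$
By (6), $Eg\le W$. By Jensen's inequality on $B_1$, $\int Eg\ge c>0$ uniformly on $\mathcal C$.

Given a sequence $g_j\in\mathcal C$, Rellich's theorem yields a subsequence along which $Vg_j$ converges almost everywhere. If $g_j\to g$ in $L^1$, the limit is $Vg$. By dominated convergence, $Tg_j$ converges in $L^1$ along that subsequence. Thus $T:\mathcal C\to\mathcal C$ is continuous and has relatively compact range.

Schauder's theorem gives $f\in\mathcal C$ with $Tf=f$. The function $u=h+Vf+\frac1n\ln\bigl(\Lambda/\int Ef\bigr)$ lies in $X$ and satisfies $e^{nu}=f$. It also satisfies $Lu=-f$ away from the origin. ∎

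*Proof of Proposition 2.* Write $x=(t,z)\in\mathbb R\times\mathbb R^{n-1}$ and put
$$
p(x)=-(1+t^2)|z|^2,\qquad h=p-|x|^{-2}+\beta\ln|x|,\qquad \alpha=\tfrac2n-\beta>0 .
$$
Since $\deg p=4\le n-1$ and $(n-2)|x|^{-2}=\Delta\ln|x|$, we have $h\in X$ and $Lh=0$ away from the origin.

The function $W$ is bounded on $B_1$ and is at most $|x|^2e^{np}$ outside $B_1$. Integrating first in $z$, and using $n\ge5$, gives
$$
\int|x|^2e^{np}\,dx\le C\int_{\mathbb R}(1+t^2)^{(3-n)/2}\,dt<\infty .
$$
So Lemma 4 provides a solution with the given $\beta$ and with $q(x)=-|x|^2$.

Let $x_t=(t,0)$ and $B=B_{1/t}(x_t)$, where $t\to\infty$. On $B$ we have $p=O(1)$, so Theorem 1(B) gives $f=t^{2+o(1)}$ uniformly on $B$.

If $n$ is odd, then $\Delta^{(n-1)/2}\ln|x|$ is a nonzero multiple of $|x|^{1-n}$. Hence, for some $c>0$,
$$
|\Delta^{(n-1)/2}v(x_t)|=c\int\frac{f(y)}{|x_t-y|^{n-1}}\,dy\ge c\,t^{n-1}\int_Bf=t^{1+o(1)} .
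$$

If $n$ is even, then $f=\pm\operatorname{div}\nabla\Delta^{n/2-1}v$. Test this with $\varphi(t(x-x_t))$, for a fixed nonzero $0\le\varphi\in C_c^\infty(B_1)$. This gives
$$
t^{2-n+o(1)}\le C\,t^{1-n}\sup_B|\nabla\Delta^{n/2-1}v| .
$$

In both cases some derivative of $v$ of order $n-1$ is unbounded at infinity. ∎

**Remark.** Lemma 3(a) is an unavoidable part of Theorem 1, because the theorem implies it. Let $p\le C\ln(2+|x|)$, and add dummy variables so that $n\ge3$ and $n>\deg p$. Lemma 4 applies to $h=p-|x|^{-2}+\beta\ln|x|$ with $\alpha=1$ and $\beta$ sufficiently negative. Part (A) then says that $p$ is bounded from above.

## References

[BL] H. Brezis and P.-L. Lions, *A note on isolated singularities for linear elliptic equations*, in Mathematical Analysis and Applications, Part A, Academic Press, 1981, 263–266.

[FKM] T. Futamura, K. Kishi and Y. Mizuta, *A generalization of Bôcher's theorem for polyharmonic functions*, Hiroshima Math. J. 31 (2001), 59–70.

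[G] E. A. Gorin, *Asymptotic properties of polynomials and algebraic functions of several variables*, Russian Math. Surveys 16:1 (1961), 93–119.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[HYZ] X. Huang, D. Ye and F. Zhou, *Normal conformal metrics with prescribed Q-curvature in $\mathbb R^{2n}$*, arXiv:2502.16881.

[H] A. Hyder, *Structure of conformal metrics on $\mathbb R^n$ with constant Q-curvature*, arXiv:1504.07095.

[HMM] A. Hyder, G. Mancini and L. Martinazzi, *Local and nonlocal singular Liouville equations in Euclidean spaces*, arXiv:1808.03624.

[HM] A. Hyder and L. Martinazzi, *Conformal metrics on $\mathbb R^{2m}$ with constant Q-curvature, prescribed volume and asymptotic behavior*, arXiv:1401.0944.

[KL] T. König and P. Laurain, *Constant Q-curvature metrics with a singularity*, arXiv:2107.11590.

[KW] T. König and Y. Wang, *Singular metrics of constant negative Q-curvature in Euclidean spaces*, arXiv:2209.00883.

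[L] C.-S. Lin, *A classification of solutions of a conformally invariant fourth order equation in $\mathbb R^n$*, Comment. Math. Helv. 73 (1998), 206–231.

[M1] L. Martinazzi, *Classification of solutions to the higher order Liouville's equation on $\mathbb R^{2m}$*, Math. Z. 263 (2009), 307–329.

[M2] L. Martinazzi, *Conformal metrics on $\mathbb R^{2m}$ with constant Q-curvature*, Rend. Lincei Mat. Appl. 19 (2008), 279–292.

[RS] P. Rostalski and B. Sturmfels, *Dualities in convex algebraic geometry*, arXiv:1006.4894.
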